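\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\by}[1]{\xrightarrow{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Pre}{\mathit{Pre}^*}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}

\title{Optimal Automata for the Global Model-Checking\\ of Ordered Multi-Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atig proved that, for an ordered multi-pushdown automaton with $n$ stacks, the predecessors of a regular set of configurations are recognized by a finite automaton of size $N^{2^{O(n)}}$, where $N$ is the size of the input. We determine the exact exponent for every $n$. We construct such an automaton with $O(N^{2^n-1})$ states and size $O(N^{3\cdot 2^{n-1}-1})$, in time $O(N^{3\cdot 2^{n-1}})$. Then we prove, unconditionally, that this number of states is optimal up to a constant factor and that this size is optimal up to a polylogarithmic factor. The same tight bounds hold for the configurations that violate an $\omega$-regular property, whereas those that satisfy it require $2^{\Theta(N^{2^{n-1}})}$ states. Finally, we relate the factor $N$ between size and time, by reductions in both directions, to the cubic bottleneck of pushdown reachability.
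\end{abstract}

\section*{Introduction}

A program with several recursive threads is naturally described by an automaton with several stacks. Two stacks already simulate a Turing machine, so verification algorithms must restrict their use, for example by bounding the number of contexts \cite{QR05} or of phases \cite{LMP07}. \emph{Ordered multi-pushdown automata} (OMPA) \cite{BCCC96} may push on any stack, but may pop a stack only when all earlier stacks are empty. They simulate bounded-phase automata, and their emptiness problem is 2ETIME-complete \cite{ABH08}.

Global model checking asks for a finite automaton describing all the configurations that have a given property. For OMPA it was solved by Atig \cite{Atig12}. His main theorem gives, for an OMPA $\m M$ with $n$ stacks, an automaton for the predecessors of a configuration with empty stacks. Its size and construction time are $O(|\m M|^{2^{dn}})$ for an unspecified constant $d$. For a target given by an automaton $\m A$ the bound becomes $O((|\m M|\cdot|\m A|)^{2^{dn}})$, and there is a similar bound for $\omega$-regular properties \cite[Theorems 5.3, 5.6 and 6.3]{Atig12}. The hardness of emptiness shows that doubly exponential time is needed. It does not identify the exponent, and it says nothing about the size of the automaton.

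In this paper, we find the optimal size in these theorems for every number of stacks. Put $N=|\m M|+|\m A|$. For each fixed $n\ge1$, we prove the following worst-case bounds for the set of predecessors. None of them depends on a hypothesis.

\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|}
\hline
 & upper bound & lower bound\\ \hline
states & $O(N^{2^n-1})$ & $\Omega(N^{2^n-1})$\\
size, including transitions & $O(N^{3\cdot2^{n-1}-1})$ & $N^{3\cdot2^{n-1}-1}/(\log N)^{O(1)}$\\
states, deterministic automaton & $2^{O(N^{2^n-1})}$ & $2^{\Omega(N^{2^n-1})}$\\
states, complement of the set & $2^{O(N^{2^{n-1}})}$ & $2^{\Omega(N^{2^{n-1}})}$\\ \hline
\end{tabular}
\end{center}

\noindent The same table holds for the configurations that violate an $\omega$-regular property. Its last line then concerns the configurations that satisfy the property.

For the upper bounds, we replace the recursion on the number of stacks in \cite{Atig12} by a single saturation of $n$ finite automata, one for each stack. For the lower bounds, we show that $n$ ordered stacks can run a pushdown transducer and then submit its output to $2^{n-1}-1$ finite automata, at a cost that is only additive in their sizes. The bounds on states follow by fooling sets. To bound the number of transitions, with $\epsilon$-transitions allowed, we make these machines jointly evaluate a hash function. The words it accepts form a dense language that contains no product of two large sets.

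The automaton of the first two lines is built in time $O(N^{3\cdot2^{n-1}})$. By the size bound, this is optimal up to a factor $N(\log N)^{O(1)}$. We do not settle whether this last factor is needed. We show that it disappears for all large $n$ if all-pairs pushdown reachability is truly subcubic, and that removing any power of it would refute a hypothesis of Balasubramanian, Chistikov and Majumdar \cite{BCM26}. We also show that multitape Turing machines cannot decide emptiness in time $O(|\m M|^{2^n-\delta})$ for any $\delta>0$.

\medskip\noindent{\bf Related works:}
Saturation for one stack is due to \cite{BEM97,FWW97}. Seth \cite{Seth10} computes predecessors for bounded-phase automata, using the representation of configurations adopted in \cite{Atig12} and here. Atig's theorem was extended to collapsible stacks by Hague \cite{Hague13} and to ordered tree-pushdown systems by Clemente, Parys, Salvati and Walukiewicz \cite{CPSW15}. These works bound the complexity up to the number of exponentials. Our state sets are obtained by unrolling Atig's product with the automaton of the last stack, and a single saturation over stratified state sets already appears in \cite{CPSW15}. Our contribution on this side is a version that attains the optimal exponents.

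The runs of an OMPA have tree-width $O(n2^n)$ \cite{MP11} and split-width $O(2^n)$ \cite{CGK12}. The latter gives an emptiness test in time $|\m M|^{O(2^n)}$. Parity games with $n$ ordered stacks are $n$-EXPTIME-complete \cite{MW20}; we do not consider branching time. We know of no earlier lower bound matching the size of the predecessor automaton.

Our lower bounds use several known ideas. Doubling a word by copying it to later stacks underlies the hardness proof of \cite{ABH08}. Our count of transitions adapts Nechiporuk's argument for rectifier networks \cite{Nech69}; see \cite{Ivan14} for the connection between these networks and $\epsilon$-transitions. Our hash function is a tabulation scheme in the spirit of \cite{Siegel04}. The time lower bound for emptiness is obtained by reduction from a theorem of Balasubramanian and Majumdar \cite{BM26}.

\section{Preliminaries}

This section fixes our notation.

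\medskip\noindent{\bf Words:}
We write $[i,j]$ for $\{i,\dots,j\}$, $\epsilon$ for the empty word, and $u^R$ for the mirror of a word $u$. The mirror of a language is taken word by word.

\medskip\noindent{\bf Finite state automata:}
A finite state automaton (FSA) is nondeterministic and may have $\epsilon$-transitions. Its size $|\m A|$ is its total number of states, letters and transitions. It is \emph{deterministic} if it has no $\epsilon$-transition and at most one transition for each state and letter.

\medskip\noindent{\bf Conventions:}
Throughout, $n\geq1$ is the number of stacks and
\[ k=2^{n-1}. \]
Asymptotic notation treats $n$ as fixed, and $\widetilde O$ hides polylogarithmic factors. If $n$ is part of the input, the proofs of Theorems \ref{thm:pre} and \ref{thm:omega} give the same bounds with $N$ replaced by $cnN$, for an absolute constant $c$. Time is measured on a word RAM unless we say otherwise.

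\section{Ordered multi-pushdown automata}

In this section, we recall the model and then split its transitions into single stack operations.

\subsection{The model and its sets of configurations}

We follow \cite{Atig12}, but omit the input letters, which play no role in our problems.

\begin{defi}[OMPA]
An $n$-OMPA is a tuple $\m M=(n,Q,\Gamma,\Delta,q_0,\gamma_0,F)$. Here $Q$ is a finite set of states, $\Gamma$ is a finite alphabet containing $\bot$, $q_0\in Q$, $\gamma_0\in\Gamma\setminus\{\bot\}$ and $F\subseteq Q$. The set $\Delta$ consists of transitions
\[\langle q,\gamma_1,\dots,\gamma_n\rangle\to\langle q',\alpha_1,\dots,\alpha_n\rangle\]
with $q,q'\in Q$, $\gamma_j\in\Gamma\cup\{\epsilon\}$ and $|\alpha_j|\le2$, such that:
\begin{itemize}
\item $\alpha_j\in(\Gamma\setminus\{\bot\})^*\bot$ if $\gamma_j=\bot$, and $\alpha_j\in(\Gamma\setminus\{\bot\})^*$ otherwise;
\item for some $i\in[1,n]$, we have $\gamma_j=\bot$ for all $j<i$ and $\gamma_j=\epsilon$ for all $j>i$.
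\end{itemize}
Its size is $|\m M|=n+|Q|+|\Gamma|+|\Delta|$.
\end{defi}

The set $\Conf(\m M)$ of configurations consists of the tuples $(q,w_1,\dots,w_n)$ with $q\in Q$ and $w_j\in(\Gamma\setminus\{\bot\})^*\bot$. The transition above leads from a configuration $(q,\gamma_1w_1,\dots,\gamma_nw_n)$ to $(q',\alpha_1w_1,\dots,\alpha_nw_n)$. We write $\Pre(C)$ for the set of configurations from which $C$ is reachable. The emptiness problem asks whether $(q_0,\gamma_0\bot,\bot,\dots,\bot)$ reaches $(q,\bot,\dots,\bot)$ for some $q\in F$.

An \emph{$\m M$-automaton} is an FSA $\m A$ over $\Gamma$ whose initial states are the elements of $Q$. It recognizes the set $L_{\m M}(\m A)$ of configurations $(q,w_1,\dots,w_n)$ such that $w_1\cdots w_n$ is accepted from $q$. Complements are taken in $\Conf(\m M)$.

\subsection{Elementary systems}

\begin{defi}[Elementary system]
An elementary system $\m E=(n,P,\Gamma,R)$ has a finite set $P$ of states and a set $R$ of rules $(p,\mathit{op},p')$. Here $\mathit{op}$ is $\nop$, $\push_j\gamma$ or $\pop_j\gamma$, with $j\in[1,n]$ and $\gamma\in\Gamma$. Its configurations are the elements of $P\times(\Gamma^*)^n$. A rule changes the state from $p$ to $p'$ and acts as follows.
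\begin{itemize}
\item $\nop$ leaves the stacks unchanged, and $\push_j\gamma$ prefixes $\gamma$ to stack $j$.
\item $\pop_j\gamma$ requires that stacks $1,\dots,j-1$ equal $\epsilon$ and that stack $j$ begins with $\gamma$. It removes this letter.
\end{itemize}
Given a state $p_f$, we write $\Win$ for the set of configurations that can reach $(p_f,\epsilon,\dots,\epsilon)$.
\end{defi}

In an elementary system, $\bot$ is an ordinary letter. From an OMPA $\m M$ we obtain a system $\m E(\m M)$ by replacing each transition with a chain of rules through fresh states. The chain performs a $\nop$, then $\pop_j\gamma_j$ for each $j$ with $\gamma_j\ne\epsilon$ in increasing order, and then pushes the words $\alpha_j$. In a configuration of $\m M$, popping $\bot$ empties the stack. Hence the chain can be completed exactly when the transition is enabled, and it has the same effect. The system has $O(n|\m M|)$ states and rules.

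\begin{lem}\label{lem:target}
Given an $n$-OMPA $\m M$ and an $\m M$-automaton $\m A$, one can construct in linear time an elementary system with $O(|\m M|+|\m A|)$ states and rules, and a state $p_f$, such that $\Pre(L_{\m M}(\m A))=\Win\cap\Conf(\m M)$.
\end{lem}

\begin{proof}
Add to $\m E(\m M)$ a disjoint copy of the states of $\m A$ and a fresh state $p_f$. Add $\nop$ rules from each $q\in Q$ to its copy, along the $\epsilon$-transitions of $\m A$, and from the final states of $\m A$ to $p_f$. For each transition $a\by\gamma a'$ of $\m A$ and each $j$, add $(a,\pop_j\gamma,a')$ on the copy. By the ordering condition, the only sequence of pops that empties the stacks $w_1,\dots,w_n$ spells $w_1\cdots w_n$. So the new rules lead from a configuration of $\m M$ to $(p_f,\epsilon,\dots,\epsilon)$ exactly when $\m A$ recognizes it.
\end{proof}

\section{Computing the set of predecessors}

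In this section, we prove the upper bounds.

\begin{thm}\label{thm:pre}
Let $\m M$ be an $n$-OMPA, let $\m A$ be an $\m M$-automaton, and put $N=|\m M|+|\m A|$ and $C=\Pre(L_{\m M}(\m A))$.
\begin{enumerate}
\item[(a)] One can construct, in time $O(N^{3k})$, an $\m M$-automaton for $C$ with $O(N^{2k-1})$ states and size $O(N^{3k-1})$.
\item[(b)] The set $C$ has a deterministic $\m M$-automaton with $2^{O(N^{2k-1})}$ states.
\item[(c)] The complement of $C$ has an $\m M$-automaton with $2^{O(N^{k})}$ states.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:target}, we may work with an elementary system $\m E=(n,P,\Gamma,R)$ and a state $p_f$. We first describe $\Win$ by one automaton per stack, and then combine these automata.

\subsection{The saturation procedure}

For $i=n,\dots,1$, define
\[ T_i=S_{i+1}\times\dots\times S_n,\qquad S_i=P\times T_i .\]
Thus $T_n$ is a singleton and we identify $S_n$ with $P$. Put $k_i=2^{n-i}$, so that $k_1=k$. Since $k_i=1+\sum_{j>i}k_j$, we have $|S_i|=|P|^{k_i}$ and $|T_i|=|P|^{k_i-1}$.

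The automaton $\m A_i$ has state set $S_i$ and final states
\[ F_n=\{p_f\},\qquad F_i=\{(p,(p,t),t)\mid (p,t)\in S_{i+1}\}\quad(i<n). \]
Intuitively, the state $(p,s_{i+1},\dots,s_n)$ reads stack $i$ under the assumption that each later stack $j$ is accepted from $s_j$.

The transition relations are the least ones closed under the rules below, where $t=(s_2,\dots,s_n)$ ranges over $T_1$. Transitions belong to $\m A_1$ unless another automaton is named.
\begin{enumerate}
\item[(S1)] $s\by\epsilon s$ for all $s\in S_1$. If $s\by\epsilon s'\by\epsilon s''$, then $s\by\epsilon s''$.
\item[(S2)] If $(p,\nop,p')\in R$, then $(p,t)\by\epsilon(p',t)$.
\item[(S3)] If $(p,\pop_1\gamma,p')\in R$, then $(p,t)\by\gamma(p',t)$.
\item[(S4)] If $(p,\push_1\gamma,p')\in R$ and $(p',t)\by\epsilon s\by\gamma s'$, then $(p,t)\by\epsilon s'$.
\item[(S5)] If $(p,\push_j\gamma,p')\in R$ with $j\ge2$, and $s_j'\by\gamma s_j$ in $\m A_j$, then $(p,t)\by\epsilon(p',t[s_j:=s_j'])$.
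\item[(S6)] If $(p,\pop_j\gamma,p')\in R$ with $j\ge2$, $s_l\in F_l$ for $2\le l<j$, and $(p',t)\by\epsilon f$ for some $f\in F_1$, then $(p,s_{j+1},\dots,s_n)\by\gamma s_j$ in $\m A_j$.
\end{enumerate}
Only $\m A_1$ has $\epsilon$-transitions. Let $L_i(s)$ be the language accepted by $\m A_i$ from $s$. A \emph{witness} for $(p,w_1,\dots,w_n)$ is a tuple $t=(s_2,\dots,s_n)$ with $w_1\in L_1(p,t)$ and $w_j\in L_j(s_j)$ for all $j\ge2$.

\begin{lem}\label{lem:correct}
A configuration belongs to $\Win$ if and only if it has a witness.
\end{lem}

\begin{proof}
{\bf (If.)} For $s=(p,s_{i+1},\dots,s_n)\in S_i$, define by downward induction on $i$
\[
\sem s=\{w\mid (p,\underbrace{\epsilon,\dots,\epsilon}_{i-1},w,w_{i+1},\dots,w_n)\in\Win\text{ whenever }w_l\in\sem{s_l}\text{ for all }l>i\}.
\]
It suffices to prove $L_i(s)\subseteq\sem s$. Every $f\in F_i$ satisfies $\epsilon\in\sem f$. This is clear for $i=n$, and for $f=(p,(p,t),t)$ it is the definition of $\sem{(p,t)}$. It remains to show that every transition $s\by a s'$ satisfies $a\sem{s'}\subseteq\sem s$. We use induction on its derivation.

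The cases (S1)--(S3) are immediate. In (S4), let $w\in\sem{s'}$. By induction $\gamma w\in\sem{(p',t)}$, so the push rule gives $w\in\sem{(p,t)}$.

In (S5), let $w\in\sem{(p',t[s_j:=s'_j])}$ and $w_l\in\sem{s_l}$ for $l\ge2$. By induction $\gamma w_j\in\sem{s'_j}$. Hence $(p',w,w_2,\dots,\gamma w_j,\dots,w_n)$ is in $\Win$, and so is its predecessor $(p,w,w_2,\dots,w_n)$.

In (S6), let $w_l\in\sem{s_l}$ for $l\ge j$. We have $\epsilon\in\sem f\subseteq\sem{(p',t)}$, and $\epsilon\in\sem{s_l}$ for $2\le l<j$. Hence $(p',\epsilon,\dots,\epsilon,w_j,\dots,w_n)$ is in $\Win$, and so is its predecessor $(p,\epsilon,\dots,\epsilon,\gamma w_j,w_{j+1},\dots,w_n)$. Thus $\gamma w_j\in\sem{(p,s_{j+1},\dots,s_n)}$.

\medskip\noindent{\bf (Only if.)} We use induction on the length of a run to $(p_f,\epsilon,\dots,\epsilon)$.

\smallskip\noindent{\bf Basis.} Put $s_i=(p_f,s_{i+1},\dots,s_n)$ for $i=n,\dots,1$. All these states are final, so $(s_2,\dots,s_n)$ is a witness.

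\smallskip\noindent{\bf Step.} Suppose that a rule $(p,\mathit{op},p')$ leads from $c$ to $c'$, and that $t=(s_2,\dots,s_n)$ is a witness for $c'$. By (S1), every $\epsilon$-path of $\m A_1$ can be replaced by a single transition. If $\mathit{op}$ is $\nop$, $\pop_1\gamma$ or $\push_1\gamma$, then $t$ is a witness for $c$ by (S2), (S3) or (S4), respectively.

Let $\mathit{op}=\push_j\gamma$ with $j\ge2$. The accepting path for stack $j$ of $c'$ starts with a transition $s_j\by\gamma\hat s$. By (S5), $(p,t[s_j:=\hat s])\by\epsilon(p',t)$. So $t[s_j:=\hat s]$ is a witness for $c$.

Let $\mathit{op}=\pop_j\gamma$ with $j\ge2$. The first $j-1$ stacks of $c'$ are empty, so the premises of (S6) hold. Put $\hat s_l=s_l$ for $l>j$, and $\hat s_l=(p,\hat s_{l+1},\dots,\hat s_n)$ for $l=j,\dots,1$. By (S6), $\hat s_j\by\gamma s_j$, so stack $j$ of $c$ is accepted from $\hat s_j$. Moreover $\hat s_l\in F_l$ for $l<j$. Hence $(\hat s_2,\dots,\hat s_n)$ is a witness for $c$.
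\end{proof}

\begin{lem}\label{lem:cost}
If $|P|,|\Gamma|\le K$ and $|R|\le K^2$, then $\m A_1,\dots,\m A_n$ can be computed in time $O(K^{3k})$. If moreover $|R|\le K$, then $\m A_i$ has $O(K^{2k_i})$ transitions.
\end{lem}

\begin{proof}
Regard the possible transitions as propositional atoms and the instances of (S1)--(S6) as Horn clauses. Rule (S1) has $O(K^{3k})$ instances. An instance of (S2), (S3), (S5) or (S6) is given by an element of $R$, a tuple $t$ and at most one further state. This makes $O(|R|K^{2k-1})$ instances.

Split (S4) in two, using auxiliary atoms $(s'',\gamma,s')$ meaning that $s''\by\epsilon s\by\gamma s'$ for some $s$. The transitions of $\m A_1$ that read a letter all come from (S3), and there are at most $|R|K^{k-1}$ of them. So each half of (S4) has at most $|R|K^{2k-1}$ instances.

Since $2k+1\le3k$, there are $O(K^{3k})$ atoms and clauses, each clause of bounded length. The least model is computable in linear time \cite{DG84}.

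Now let $|R|\le K$. Then $\m A_1$ has at most $K^{2k}+K^k$ transitions. For $j\ge2$, a transition of $\m A_j$ is determined by an element of $R\times T_j\times S_j$, a set of size at most $K^{2k_j}$.
\end{proof}

\subsection{Constructing the $\m M$-automaton}

Theorem \ref{thm:pre} follows from Lemma \ref{lem:target} and the next lemma.

\begin{lem}\label{lem:assemble}
Let $|P|,|\Gamma|,|R|\le K$, and let $\m M$ be an $n$-OMPA with alphabet $\Gamma$ and states $Q\subseteq P$. Then statements (a)--(c) of Theorem \ref{thm:pre} hold for $C=\Win\cap\Conf(\m M)$, with $K$ in place of $N$.
\end{lem}

\begin{proof}
(a) The automaton guesses a witness and runs $\m A_1,\dots,\m A_n$ in turn, remembering the part of the witness that it has not yet used. Its states are the elements of $Q$ and of the sets $S_i\times T_i\times\{0,1\}$. The bit records whether the $\bot$ of stack $i$ has been read. The transitions are:
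\begin{itemize}
\item $q\by\epsilon((q,t),t,0)$ for $q\in Q$ and $t\in T_1$;
\item for $s\by a s'$ in $\m A_i$ and $t\in T_i$: $(s,t,0)\by a(s',t,b)$, where $b=1$ exactly when $a=\bot$, and also $(s,t,1)\by\epsilon(s',t,1)$ if $a=\epsilon$;
\item $(f,(s,t),1)\by\epsilon(s,t,0)$ for $i<n$, $f\in F_i$, $s\in S_{i+1}$ and $t\in T_{i+1}$.
\end{itemize}
The final state is the element of $F_n\times T_n\times\{1\}$. By Lemma \ref{lem:correct}, this automaton recognizes $C$. It has $O(\sum_iK^{2k_i-1})=O(K^{2k-1})$ states. By Lemma \ref{lem:cost}, it has $O(\sum_iK^{2k_i}K^{k_i-1})=O(K^{3k-1})$ transitions and is built in time $O(K^{3k})$.

(b) Apply the subset construction to this automaton.

(c) Read $w_1\cdots w_n$ from right to left. For each stack $j$ already read, remember the set $\{s\in S_j\mid w_j\in L_j(s)\}$. For the current stack, remember the corresponding set for the suffix read so far. This is a deterministic automaton with $O(2^{\sum_i|S_i|})=2^{O(K^k)}$ states. By Lemma \ref{lem:correct}, its last state and $q$ determine whether $(q,w_1,\dots,w_n)\in C$. Reverse this automaton, and add $\epsilon$-transitions from each $q\in Q$ to the states for which the answer is negative.
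\end{proof}

\section{Linear-time global model checking}

In this section, we show that infinite runs cost no more than finite ones. Let each state of $\m M$ be labelled by a set of atomic propositions. Let $\m B$ be a B\"uchi automaton, with one initial state $b_0$, for the negation of the property. For an LTL formula $\varphi$ one can take $|\m B|=2^{O(|\varphi|)}$ \cite{VW86}. A configuration \emph{violates} the property if the label sequence of some infinite run from it is accepted by $\m B$. Otherwise it \emph{satisfies} the property.

\begin{thm}\label{thm:omega}
Statements (a)--(c) of Theorem \ref{thm:pre} hold for the set $C$ of configurations of $\m M$ that violate the property, with $N=|\m M|\cdot|\m B|$.
\end{thm}

Let $\m E=(n,P,\Gamma,R)$ be the elementary system of the usual product of $\m M$ and $\m B$, and identify $q\in Q$ with $(q,b_0)$. Let $G$ be the set of accepting states of the product. Since the chains in $\m E$ are finite, a configuration of $\m M$ is in $C$ exactly when it has an infinite run in $\m E$ that enters $G$ infinitely often.

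Let $C(p,i)$ be the set of configurations of $\m E$ with state $p$ whose first $i-1$ stacks are empty. Call $(p,i)$ \emph{repeating} if some run from $(p,\epsilon,\dots,\epsilon)$ to $C(p,i)$ has a step entering $G$ and pops no stack $j>i$. The next lemma is the analogue of \cite[Theorem 6.1]{Atig12} for elementary systems.

\begin{lem}\label{lem:lasso}
A configuration has a run entering $G$ infinitely often if and only if it can reach $C(p,i)$ for some repeating pair $(p,i)$.
\end{lem}

\begin{proof}
A run showing that $(p,i)$ is repeating remains valid when words are placed below the contents of stacks $i,\dots,n$. It therefore leads from any configuration of $C(p,i)$ back to $C(p,i)$, and can be repeated forever.

Conversely, take a run entering $G$ infinitely often. Let $i\in[1,n]$ be least such that the stacks $j>i$ are popped only finitely often, and discard a prefix containing these pops. Call a position \emph{low} if stacks $1,\dots,i-1$ are empty there and stack $i$ is never shorter afterwards.

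There is a low position after any given time. If $i=1$, take a later position where stack $1$ has minimal height. If $i>1$, then stack $i$ is popped infinitely often. Among the later positions that immediately follow such a pop, take one where stack $i$ has minimal height.

Choose two low positions with the same state $p$ and a step entering $G$ between them. The contents of stacks $i,\dots,n$ at the first position are never popped. Deleting these contents from the segment between the two positions shows that $(p,i)$ is repeating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
A separate saturation for each $p$ would cost an extra factor $N$. We avoid it by storing $p$ on a stack. For each $i$, let $\m E_i$ have new letters $\sharp_p$, a state $p_f$, and states $\mathit{start}_p$, $(p,0)$, $(p,1)$ and $\mathit{end}_p$ for $p\in P$. Its rules are:
\begin{itemize}
\item $(\mathit{start}_p,\push_i\sharp_p,(p,0))$;
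\item $((p,b),\mathit{op}',(p',b'))$ for each $(p,\mathit{op},p')\in R$ that is not a pop on a stack $j>i$. Here $\mathit{op}'=\nop$ if $\mathit{op}$ pushes on a stack $j>i$, and $\mathit{op}'=\mathit{op}$ otherwise. We put $b'=1$ exactly when $b=1$ or $p'\in G$;
\item $((p,1),\nop,\mathit{end}_p)$, $(\mathit{end}_p,\pop_i\gamma,\mathit{end}_p)$ for $\gamma\in\Gamma$, and $(\mathit{end}_p,\pop_i\sharp_p,p_f)$.
\end{itemize}
The last rule checks that the simulation ended in the state where it began, with stacks $1,\dots,i-1$ empty. So $(p,i)$ is repeating exactly when $(\mathit{start}_p,\epsilon,\dots,\epsilon)$ is in the set $\Win$ of $\m E_i$. By Lemma \ref{lem:correct}, this means that $(\mathit{start}_p,t)\by\epsilon f$ for some $t\in F_2\times\dots\times F_n$ and $f\in F_1$. The system $\m E_i$ has $O(N)$ states and letters and $O(N^2)$ rules. Thus Lemma \ref{lem:cost} finds all repeating pairs in time $O(N^{3k})$.

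Now add to $\m E$ fresh states $e_1,\dots,e_{n+1}$, and take $p_f=e_{n+1}$. Add the rule $(p,\nop,e_i)$ for each repeating pair $(p,i)$. Add also $(e_i,\pop_i\gamma,e_i)$ and $(e_i,\nop,e_{i+1})$ for $i\in[1,n]$ and $\gamma\in\Gamma$. A configuration with state $e_i$ is in $\Win$ exactly when its first $i-1$ stacks are empty. By Lemma \ref{lem:lasso}, $C=\Win\cap\Conf(\m M)$. The new system has $O(N)$ states, letters and rules, so Lemma \ref{lem:assemble} applies.
\end{proof}

\section{Optimality of the automata}

In this section, we show that no exponent in the size bounds above can be lowered. This holds already for a fixed stack alphabet and a single target configuration with empty stacks.

\begin{thm}\label{thm:states}
For every $n\ge1$ and every large enough $N$, there are an $n$-OMPA $\m M$ with $|\m M|\le N$ and a state $q_f$ such that, for $C=\Pre(\{(q_f,\bot,\dots,\bot)\})$:
\begin{enumerate}
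\item[(a)] every $\m M$-automaton for $C$ has $\Omega(N^{2k-1})$ states;
\item[(b)] every deterministic $\m M$-automaton for $C$ has $2^{\Omega(N^{2k-1})}$ states;
\item[(c)] every $\m M$-automaton for the complement of $C$ has $2^{\Omega(N^k)}$ states.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:size}
For every $n\ge1$ and every large enough $N$, there are an $n$-OMPA $\m M$ with $|\m M|\le N$ and a state $q_f$ such that every $\m M$-automaton for $C=\Pre(\{(q_f,\bot,\dots,\bot)\})$ has at least $N^{3k-1}/(\log N)^{O(1)}$ transitions.
\end{thm}

Both proofs rest on the following simulation.

\subsection{Simulation of a transducer and $k-1$ automata by an OMPA}

Let $\Gamma_0$ be an alphabet containing neither $\bot$ nor the marker $\diamond$. A \emph{pushdown transducer} $\m P$ is a one-stack elementary system over $\Gamma_0$, with an initial and a final state, in which each rule also carries an output in $\Gamma_0\cup\{\epsilon\}$. Its size counts states, letters and rules. We write $w\mapsto u$ if some run with output $u$ leads from the initial state with stack $w$ to the final state with empty stack.

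\begin{lem}\label{lem:fold}
Let $\m P$ be a pushdown transducer and $\m B_2,\dots,\m B_k$ be FSAs over $\Gamma_0$. One can construct in linear time an $n$-OMPA $\m M$ of size $O(|\m P|+\sum_j|\m B_j|)$, with states $q_{\rm in}$ and $q_f$, having the following property. For all $w,v\in\Gamma_0^*$, the configuration
\[ c(w,v)=(q_{\rm in},\ w\bot,\ v^R{\diamond}\bot,\ \dots,\ v^R{\diamond}\bot) \]
reaches $(q_f,\bot,\dots,\bot)$ if and only if there is a word $u$ with $w\mapsto u$ and $vu\in L(\m B_j)$ for all $j\in[2,k]$.
\end{lem}

\begin{proof}
Put $H_j={\diamond}L(\m B_j){\diamond}$. Let $\m H$ be an FSA of linear size for $H_2^RH_3H_4^R\cdots H_k^R$, where the factors of even index are mirrored. For $n=1$ this language is $\{\epsilon\}$. The OMPA works in two phases.

In the first phase, it starts in the initial state $q_{\rm in}$ of $\m P$, runs $\m P$ on stack $1$, and pushes each output letter on all of the stacks $2,\dots,n$. In the final state of $\m P$, and with $\bot$ on top of stack $1$, it may push $\diamond$ on stacks $2,\dots,n$ and enter an initial state of $\m H$.

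In the second phase, it runs $\m H$. A transition of $\m H$ reading $\gamma$ is performed by popping $\gamma$ from the first non-empty stack $i$ and pushing $\gamma$ on all of the stacks $i+1,\dots,n$. This takes one transition of $\m M$ for each $i\in[2,n]$. An $\epsilon$-transition leaves the stacks unchanged. In a final state of $\m H$, and with $\bot$ on top of every stack, $\m M$ may enter $q_f$.

Suppose that the first phase outputs $u$. Let $Y_i$ be the word read in the second phase while stacks $2,\dots,i$ are emptied, with $Y_1=\epsilon$. At that moment the letters of $u{\diamond}Y_i$ have been pushed on stack $i+1$. So this stack holds $Y_i^R{\diamond}u^Rv^R{\diamond}\bot$. With $y={\diamond}vu{\diamond}$, we obtain
\[ Y_{i+1}=Y_i\,Y_i^R\,y^R .\]
By induction, $Y_i$ is the alternating product $y^Ry\,y^R\cdots y^R$ of $2^{i-1}-1$ factors. Thus $Y_n$ has $k-1$ factors. Since the markers delimit them, $Y_n\in L(\m H)$ exactly when $vu\in L(\m B_j)$ for every $j$.
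\end{proof}

An $\m M$-automaton reads $c(w,v)$ from the state $q_{\rm in}$ as the word $w\,\sigma(v)$, where
\[ \sigma(v)=\bot\,(v^R{\diamond}\bot)^{n-1}. \]

\subsection{The number of states}

\begin{proof}[Proof of Theorem \ref{thm:states}]
For $h\geq 2$, let $X=[1,h]^k$ and $Z=[1,h]^{k-1}$. We write $x=(x_1,\dots,x_k)$ and $z=(z_2,\dots,z_k)$. Encode a number $a$ by $1^a0$, and a tuple $x$ by the concatenation $\bar x$ of the codes of its entries. For $A\subseteq Z\times X$ and $D\subseteq X$, put
\[ \alpha_A=\Bigl(\prod_{(z,x)\in A}\bar z\,\bar x\,\#\Bigr)\&,\qquad \beta_D=\prod_{x\in D}\bar x\,\# , \]
where $\#$ and $\&$ are letters and the products are taken in a fixed order.

On the stack $\alpha_A\beta_D$, the transducer $\m P$ pops the whole word. It nondeterministically outputs one entry $\bar z\bar x$ of $\alpha_A$ and one entry $\bar x'$ of $\beta_D$, and checks that $x_1=x_1'$. On a word $\bar z'\bar z\bar x\bar x'$, the automaton $\m B_j$ checks first that $z'_j=z_j$ and then that $x_j=x'_j$.

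Each of these machines needs one counter with values in $[0,h]$, a bounded amount of other memory, and boundedly many transitions per state. Lemma \ref{lem:fold} therefore gives an OMPA of size $O(h)$ such that
\begin{equation}\label{eq:lists}
c(\alpha_A\beta_D,\bar z)\in C\iff (z,x)\in A\text{ for some }x\in D .
\end{equation}
Choose $h=\Theta(N)$ so that $|\m M|\le N$.

(a) By \eqref{eq:lists}, the word $\alpha_{\{(z,x)\}}\cdot\beta_{\{x'\}}\sigma(\bar z')$ is accepted exactly when $(z,x)=(z',x')$. For each of the $h^{2k-1}$ pairs $(z,x)$, take the state reached after $\alpha_{\{(z,x)\}}$ on an accepting path for the corresponding word. These states are distinct, since otherwise two paths could be crossed.

(b) If $(z,x)$ lies in exactly one of $A$ and $A'$, the suffix $\beta_{\{x\}}\sigma(\bar z)$ distinguishes $\alpha_A$ from $\alpha_{A'}$. So a deterministic automaton needs at least $2^{h^{2k-1}}-1$ states.

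(c) Fix $z$, and put $A(D)=\{z\}\times(X\setminus D)$. An automaton for the complement accepts $\alpha_{A(D)}\cdot\beta_{D'}\sigma(\bar z)$ exactly when $D'\subseteq D$. For each $D$, take the state reached after $\alpha_{A(D)}$ on an accepting path with $D'=D$. If two sets give the same state, crossing the paths shows that each contains the other. So there are at least $2^{h^k}$ states.
\end{proof}

\subsection{The number of transitions}

We need a dense language that contains no large product and can be tested with little memory. We identify a binary word with the integer it denotes, most significant bit first.

\begin{lem}\label{lem:hash}
Let $m\ge2$ and $r=4m^3$, and let $\pi_1,\dots,\pi_r$ be the first $r$ primes. There are tables $\tau_i:[0,\pi_i-1]\to\{0,1\}$ such that the language
\[ L=\Bigl\{\xi\in\{0,1\}^m \Bigm| \bigoplus_{i=1}^r\tau_i(\xi\bmod\pi_i)=1\Bigr\} \]
has the following properties:
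\begin{enumerate}
\item[(i)] $|L|\ge2^{m-2}$;
\item[(ii)] if $U\subseteq\{0,1\}^j$, $V\subseteq\{0,1\}^{m-j}$ and $UV\subseteq L$, then $|U|<2m$ or $|V|<2m$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose all table entries independently and uniformly, and let $g(\xi)$ be the exclusive-or above. Consider $4m^2$ distinct words, and let $\xi$ be one of them. The product of the numbers $|\xi-\xi'|$ over the other words $\xi'$ is positive and smaller than $2^{r}$. Hence some $\pi_i$ does not divide it. The entry $\tau_i(\xi\bmod\pi_i)$ then occurs in $g(\xi)$ and in none of the other $g(\xi')$. So these $4m^2$ values are linearly independent forms over $\mathbb F_2$ in the table entries, and are therefore independent uniform bits.

There are at most $(m+1)2^{2m^2}$ choices of $j$, $U$ and $V$ with $|U|=|V|=2m$. For each of them, $UV\subseteq L$ has probability $2^{-4m^2}$. So (ii) fails with probability at most $(m+1)2^{-2m^2}<1/3$.

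The number $|L|$ has expectation $2^{m-1}$ and is at most $2^m$. So (i) holds with probability at least $1/3$. Some choice of tables therefore satisfies both properties.
\end{proof}

Let $\ell\ge1$ and $m=2k\ell$, and fix $L$ as in Lemma \ref{lem:hash}. A word of $L$ has twice as many bits as $k$ machines with about $2^\ell$ states can store together. The stack will carry the information about its first half while the machines store its second half.

\begin{lem}\label{lem:machine}
There is an $n$-OMPA of size $2^\ell\ell^{O(1)}$, obtained from Lemma \ref{lem:fold}, such that for all $z,z'\in\{0,1\}^{(k-1)\ell}$ and $\xi\in\{0,1\}^m$,
\begin{equation}\label{eq:hash}
c(z\xi,z')\text{ reaches }(q_f,\bot,\dots,\bot)\iff z=z'\text{ and }\xi\in L .
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=xy$ with $|x|=|y|=k\ell$. Cut words of length $k\ell$ into blocks of $\ell$ bits numbered $1,\dots,k$. Cut $z$ and $z'$ into such blocks numbered $2,\dots,k$. Started on the stack $zxy$, the transducer $\m P$ proceeds as follows.
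\begin{enumerate}
\item It pops and outputs $z$, and then $x^{(0)}=x$.
\item For $i=1,\dots,r$, it guesses and outputs a word $x^{(i)}\in\{0,1\}^{k\ell}$ bit by bit, computing $x^{(i)}\bmod\pi_i$ on the way. It pushes this residue as a binary word of length $\lceil\log_2\pi_r\rceil$.
\item For $i=r,\dots,1$, it pops the residue of $x^{(i)}$, and guesses and outputs a word $y^{(i)}\in\{0,1\}^{k\ell}$. Continuing Horner's rule from the popped residue, it obtains the residue modulo $\pi_i$ of the concatenation $x^{(i)}y^{(i)}$. It adds the value of $\tau_i$ at this residue to a parity bit, initially $0$.
\item It pops and outputs $y^{(0)}=y$, and enters its final state if the parity bit is $1$.
\end{enumerate}
Meanwhile, $\m P$ checks that all the $x^{(i)}$ have the same first block, and that all the $y^{(i)}$ have the same first block.

For $j\in[2,k]$, the automaton $\m B_j$ reads
\[ z'\,z\;x^{(0)}x^{(1)}\cdots x^{(r)}\;y^{(r)}\cdots y^{(1)}y^{(0)} .\]
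It checks in turn that block $j$ is the same in $z'$ and $z$, that it is the same in all the $x^{(i)}$, and that it is the same in all the $y^{(i)}$.

All block checks succeed exactly when $z=z'$, $x^{(i)}=x$ and $y^{(i)}=y$ for every $i$. In that case the parity bit is $1$ exactly when $xy\in L$. So Lemma \ref{lem:fold} gives \eqref{eq:hash}.

Each machine stores at most one block at a time, which gives at most $2^{\ell+1}$ possibilities. Its other memory consists of position counters, one residue and one bit. This gives $\ell^{O(1)}$ possibilities, because $\pi_r=O(r\log r)$. Each state has boundedly many transitions, and the size bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Take $\m M$ from Lemma \ref{lem:machine}, with $\ell$ as large as its size bound permits under $|\m M|\le N$. Then $2^\ell\ge N/(\log N)^{O(1)}$ and $m=O(\log N)$. Let $\m A$ be an $\m M$-automaton for $C$, with $E$ transitions. For a state $s$ of $\m A$, $j\in[0,m]$ and $z\in\{0,1\}^{(k-1)\ell}$, put
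\begin{align*}
U_z(s,j)&=\{\alpha\in\{0,1\}^j\mid z\alpha\text{ labels a path from }q_{\rm in}\text{ to }s\},\\
V_z(s,j)&=\{\beta\in\{0,1\}^{m-j}\mid \beta\,\sigma(z)\text{ is accepted from }s\}.
\end{align*}
By \eqref{eq:hash}, $U_z(s,j)V_z(s,j)\subseteq L$. So at least one of these two sets is \emph{small}, by which we mean that it has fewer than $2m$ elements.

For each pair $(z,\xi)$ with $\xi\in L$, fix an accepting path for $z\xi\sigma(z)$. Consider the segment from the transition reading the first letter of $\xi$ to the one reading its last letter. Annotate each state on this segment with the number of letters of $\xi$ read so far. At the first state of the segment, $U_z\subseteq\{\epsilon\}$ is small. At the last state, $V_z\subseteq\{\epsilon\}$ is small.

Let $e$ be the first transition of the segment, say from $(s,j)$ to $(s',j')$, such that $V_z(s',j')$ is small. Then $U_z(s,j)$ is small too, because either $(s,j)$ begins the segment or $V_z(s,j)$ is not small. We charge $(z,\xi)$ to $(e,j)$.

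All pairs charged to a given $(e,j)$ have the same $z$. Indeed, crossing the paths of $(z,\xi)$ and $(z',\xi')$ at $s$ gives an accepted word $z\xi''\sigma(z')$ with $|\xi''|=m$, so $z=z'$ by \eqref{eq:hash}. Moreover, each charged $\xi$ belongs to $U_z(s,j)\,a\,V_z(s',j')$, where $a\in\{0,1,\epsilon\}$ is the label of $e$ and $j'=j+|a|$. Hence fewer than $4m^2$ pairs are charged to $(e,j)$. It follows that
\[ E\,(m+1)\,4m^2\ \ge\ 2^{(k-1)\ell}\,|L|\ \ge\ 2^{(3k-1)\ell-2}, \]
and therefore $E\ge N^{3k-1}/(\log N)^{O(1)}$.
\end{proof}

\subsection{Consequences for $\omega$-regular properties}

\begin{cor}
The bounds of Theorems \ref{thm:states} and \ref{thm:size} also hold when $C$ is the set of configurations that violate the fixed LTL property ``the state is never $q_f$''. In particular, the configurations that satisfy it may require $2^{\Omega(N^k)}$ states.
\end{cor}

\begin{proof}
Add a loop on $q_f$ that leaves the stacks unchanged. In Lemma \ref{lem:fold}, the state $q_f$ is entered only with all stacks empty. So $c(w,v)$ violates the property exactly when it reaches $(q_f,\bot,\dots,\bot)$. The proofs above use only configurations of the form $c(w,v)$.
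\end{proof}

\begin{rem}
The lower bounds also hold for OMPA in the normal form of \cite{Atig12}. In Lemma \ref{lem:fold}, drop the final emptiness test, which is redundant for $\Pre$. Let each transition that ignores stack $1$ read and restore its top letter. Route each letter popped from a stack $i\ge2$ through stack $1$ before copying it. Our alphabets are fixed, so the size grows by a constant factor, and the same configurations $c(w,v)$ reach the target.
\end{rem}

\section{The emptiness problem and the running time}

By Theorems \ref{thm:pre} and \ref{thm:size}, the exponent of the time needed to construct the predecessor automaton lies between $3k-1$ and $3k$. In this section, we relate this gap to problems with one stack.

Let $\mathrm{INT}_k$ be the problem of deciding whether a pushdown automaton and $k-1$ FSAs, each of size at most $N$, accept a common word. The pushdown automaton performs at most one push or pop per transition, starts with an empty stack, and accepts in its final state with an empty stack. We use two results about this problem, valid for all $k\geq1$ and $\delta>0$.
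\begin{itemize}
\item No deterministic multitape Turing machine solves $\mathrm{INT}_k$ in time $O(N^{2k-\delta})$ \cite{BM26}.
\item No algorithm solves $\mathrm{INT}_k$ in time $O(N^{3k-\delta})$ if the 2NPDA$(k)$ hypothesis holds \cite{BCM26}. This hypothesis states that there is no $\delta'>0$ such that every language of a two-way nondeterministic $k$-head pushdown automaton can be recognized in time $O(|w|^{3k-\delta'})$.
\end{itemize}

\begin{thm}\label{thm:hard}
The problem $\mathrm{INT}_k$ reduces in linear time to the emptiness problem for $n$-OMPA. Consequently, for all $n\ge1$ and $\delta>0$:
\begin{enumerate}
\item[(a)] no deterministic multitape Turing machine decides the emptiness of $n$-OMPA in time $O(|\m M|^{2^n-\delta})$;
\item[(b)] a running time $O(N^{3k-\delta})$ in Theorem \ref{thm:pre}(a), or for emptiness, would refute the 2NPDA$(k)$ hypothesis.
\end{enumerate}
\end{thm}

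\begin{proof}
View the input letters of the pushdown automaton as outputs. It then accepts $u$ exactly when $\epsilon\mapsto u$. Apply Lemma \ref{lem:fold}, take $F=\{q_f\}$, and add a fresh initial state with one transition from the initial configuration to $c(\epsilon,\epsilon)$. This is the reduction. It only renames states and rewrites transitions one at a time, so a Turing machine performs it in quasi-linear time. We may assume $\delta<1$, and (a) follows.

For (b), it remains to note that an automaton for the predecessors decides emptiness by one membership test on a word of bounded length. This takes time linear in the size of the automaton.
\end{proof}

For the converse direction, consider \emph{all-pairs pushdown reachability}: given a one-stack elementary system with $V$ states and two letters, list the pairs $(p,p')$ such that $(p,\epsilon)$ reaches $(p',\epsilon)$. We call such a run \emph{balanced}. Saturation solves this problem in time $O(V^3)$, and no smaller exponent is known (see \cite{BM26}).

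\begin{thm}\label{thm:converse}
Suppose that all-pairs pushdown reachability can be solved in time $O(V^\theta)$, where $\theta\geq2$. Then the automaton of Theorem \ref{thm:pre}(a) can be constructed in time $\widetilde O(N^{\theta k}+N^{3k-1})$. In particular, if $\theta<3$, the optimal time exponent is $3k-1$ for every $n$ with $k\ge1/(3-\theta)$.
\end{thm}

\begin{proof}
Take the system of Lemma \ref{lem:target}, with $|P|,|\Gamma|,|R|\le K=O(N)$. It suffices to compute the $\epsilon$-transitions of $\m A_1$. Indeed, (S3) and (S6) then give all other transitions in time $O(K^{2k})$, and the assembly in Lemma \ref{lem:assemble} takes time $O(K^{3k-1})$.

We define a one-stack system $\m Z$ whose alphabet is the disjoint union of $\Gamma$, $P$ and $\{\sharp_2,\dots,\sharp_n\}$. Its \emph{main} states are the elements of $S_1$. An element of $S_j$ is stored on its stack as $k_j$ letters of $P$. Rules of $R$ with operation $\nop$, $\push_1\gamma$ or $\pop_1\gamma$ act on the first component of a main state and on the stack of $\m Z$.

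A rule $\rho=(p,\push_j\gamma,p')$ with $j\ge2$ starts a \emph{call} from a main state $(p,t)$, where $t=(s_2,\dots,s_n)$. The call has three stages.
\begin{enumerate}
\item $\m Z$ pushes $p'$ and the components $s_l$ with $l\ne j$, and then retains only $\rho$ and $s_j$.
\item It replaces $\rho$ by a rule $(\hat p,\pop_j\gamma,\hat p')\in R$ with the same $j$ and $\gamma$, and guesses $t'\in T_j$. It pushes $s_j'=(\hat p,t')$ and then $\sharp_j$.
\item It guesses $f_l\in F_l$ for $2\le l<j$, and enters the main state $(\hat p',f_2,\dots,f_{j-1},s_j,t')$.
\end{enumerate}
From a main state in $F_1$, the system may \emph{return}. It pops a marker $\sharp_j$ and the data saved with it, and enters $(p',t[s_j:=s_j'])$.

The data saved by a call can be removed only by a return, which removes all of it. So a balanced run between main states is a sequence of pieces of three kinds: a $\nop$ rule of $R$; a $\push_1\gamma$, a balanced run and a $\pop_1\gamma$; or a call, a balanced run and a return. These correspond respectively to (S2), to (S3) with (S4), and to (S6) followed by (S5). Concatenation corresponds to (S1). By induction on runs in one direction and on derivations in the other, $s\by\epsilon s'$ holds in $\m A_1$ exactly when $\m Z$ has a balanced run from $s$ to $s'$.

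An auxiliary state of $\m Z$ holds bounded control information and at most $k$ elements of $P\cup R$. In the second stage, their number is $1+(k_j-1)+k_j=2k_j\le k$. Thus $\m Z$ has $O(K^k)$ states.

If all guesses are made by $\nop$ rules, then $\m Z$ also has only $O(K^k)$ pushing or popping rules. At most $|R|K^{k-1}$ of them come from stack $1$. A push within a call is determined by its source state, and a pop of saved data by its target state. There are $O(|F_1|)$ pops of markers. Encoding the letters by binary words of equal length therefore gives a system with $V=O(K^k\log K)$ states, which can be written down in time $O(V^2)$. The assumed algorithm finishes in time $\widetilde O(K^{\theta k})$.
\end{proof}

\section{Conclusion}

For every number $n$ of stacks, the smallest automaton for the predecessors of a recognizable set has, in the worst case, $\Theta(N^{2^n-1})$ states and size $N^{3\cdot2^{n-1}-1}$ up to polylogarithmic factors. The same is true for the configurations that violate an $\omega$-regular property. We have also found the exact exponents for deterministic automata and for complements.

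Two questions about time remain open. The exponent for constructing the automaton lies between $3\cdot2^{n-1}-1$ and $3\cdot2^{n-1}$, and Theorems \ref{thm:hard} and \ref{thm:converse} tie its value to the complexity of one-stack problems. For deciding emptiness, we have the lower bound $2^n$ on the exponent for multitape Turing machines and the upper bound $3\cdot2^{n-1}$ on the word RAM.

\end{document}
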